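\documentclass[runningheads,a4paper]{llncs}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts}
\usepackage{geometry}

\newcommand\ZZ{\mathbb Z}
\newcommand\QQ{\mathbb Q}
\newcommand\FF{\mathbb F}
\newcommand\KK{\mathbb K}
\newcommand\Res{\operatorname{Res}}
\newcommand\Mac{\texttt{Mac}}
\newcommand\PSPACE{\mathsf{PSPACE}}
\newcommand\VPSPACE{\mathsf{VPSPACE}}
\newcommand\CH{\mathsf{CH}}
\newcommand\AM{\mathsf{AM}}
\newcommand\NP{\mathsf{NP}}

\title{Macaulay's Determinant is $\PSPACE$-complete\\in any Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Macaulay's Determinant is $\PSPACE$-complete in any Characteristic}
\institute{}

\begin{document}

\maketitle

\begin{abstract}
Macaulay's formula writes the resultant of $n$ forms in $n$ variables as a quotient of two determinants of exponential size. The resultant is now known to be computable in the counting hierarchy, but the complexity of the determinants has remained open. We show that testing either of them for zero is $\PSPACE$-complete, in any characteristic. This holds for forms of bounded degree, and also for a bounded number of sparse forms. The hard systems have resultant $\pm1$, and no reordering of their forms or variables avoids the difficulty. In characteristic zero we also show that Macaulay's determinant has arithmetic circuits of polynomial size if and only if the whole class $\VPSPACE$ does.
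\end{abstract}

\section{Introduction}

The resultant of two binary forms is the determinant of their Sylvester matrix. Macaulay~\cite{Mac02} extended this matrix to $n$ forms in $n$ variables. Its determinant is then only a multiple of the resultant, and the cofactor is one of its minors. This construction underlies the classical algorithms for the multivariate resultant, including Canny's polynomial space algorithm~\cite{Can88} and his generalized characteristic polynomial~\cite{Can90}.

\begin{definition}
Let $f=(f_1,\dots,f_n)$ be forms of degrees $d_1,\dots,d_n\ge1$ in $x_1,\dots,x_n$, and let $t=1+\sum_i(d_i-1)$. \emph{Macaulay's matrix} has its rows and columns indexed by the monomials of degree $t$. Row $m$ lists the coefficients of $(m/x_i^{d_i})f_i$, where $i$ is the least index such that $x_i^{d_i}$ divides $m$.

The determinant $D(f)$ of this matrix is \emph{Macaulay's determinant}. The \emph{extraneous factor} $E(f)$ is the principal minor indexed by the monomials divisible by at least two of the $x_i^{d_i}$.
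\end{definition}

Macaulay's formula \cite{Mac02}, \cite[Chap.~3, \S4]{CLO05} is the identity
\begin{equation}\label{eq:macaulay}
D(f)=\Res(f)\cdot E(f)
\end{equation}
between integer polynomials in the coefficients of $f$. The resultant $\Res(f)$ vanishes iff the forms have a nonzero common root in the algebraic closure of the field. Both $D$ and $E$ depend on an \emph{ordering}, that is, on a numbering of the forms and a numbering of the variables. We call an ordering \emph{aligned} if it comes from the given one by applying the same permutation to forms and variables.

\begin{definition}
Let $\KK$ be $\QQ$ or a prime field $\FF_p$. The problem $\Mac(\KK)$ is to decide, given a square system $f$ of forms with integer coefficients, whether $D(f)=0$ in $\KK$. Forms are given as lists of terms, with exponents in binary.
\end{definition}

Macaulay's matrix has exponential size and each entry is computable in polynomial time. Since determinants can be computed in polylogarithmic space~\cite{Ber84,BCP83}, both $D$ and $E$ can be tested for zero in $\PSPACE$.

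Grenet, Koiran and Portier~\cite{GKP10} proved that testing the resultant for zero is $\NP$-hard in any characteristic. They also pointed out that the determinant of a \emph{general} succinctly represented matrix is $\PSPACE$-complete (see~\cite[Sect.~4]{GKP13}, and~\cite{LS14} for another succinct representation). This left two ways to improve Canny's bound: to exploit the structure of Macaulay's matrices, or to avoid them.

The second way has succeeded. In characteristic zero the zero test for the resultant is in $\AM$ under the generalized Riemann hypothesis~\cite{Koi96,GKP10}. Andrews, Garg and Schost~\cite{AGS26} recently placed the resultant and Hilbert's Nullstellensatz in the counting hierarchy $\CH$, over $\QQ$ and over finite fields, using Poisson's formula and a homotopy. Meiburg~\cite{Mei26} gave an explicit level for the Nullstellensatz over $\QQ$. These results do not bound the complexity of $D$ or $E$, and we know of no earlier $\PSPACE$-hardness result for either.

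In this paper we show that the first way is closed. The determinants in~\eqref{eq:macaulay} are as hard as arbitrary succinct determinants. Unless $\CH=\PSPACE$, each of them is strictly harder than their quotient.

\subsection*{Main Results and Proof Techniques}

In Section~\ref{sec:pspace} we prove that $\Mac(\KK)$ is $\PSPACE$-complete in two regimes. In Theorem~\ref{thm:sparse} the numbers of variables and of terms are bounded, and the degree is large. This is the kind of input for which Plaisted~\cite{Pla84} proved the resultant $\NP$-hard. In Theorem~\ref{thm:dense} the degree is bounded, so the input may be written densely. The reductions are deterministic and do not depend on $\KK$. They produce integer systems with resultant $\pm1$ for which either $D=E=0$ in every ordering, or $D,E\in\{1,-1\}$ in every aligned ordering.

Koiran and Perifel~\cite{KP09} gave Macaulay's determinant as an example of a family in their class $\VPSPACE$. In Section~\ref{sec:vpspace} we show that in characteristic zero it is a hardest family of that class (Theorem~\ref{thm:vpspace}).

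The obstacle to such results is commutativity. Macaulay's matrix is assembled from multiplications by the $f_i$, and these operators commute, whereas the steps of a machine do not. Binomials can encode counter machines, as in the work of Mayr and Meyer~\cite{MM82}, but that encoding uses more equations than variables. We use the fact that Macaulay's construction \emph{truncates} the multiplications. In Section~\ref{sec:box} the vanishing of $D$ is related to the invertibility of a multiplication operator truncated to low degrees. Section~\ref{sec:sim} then combines two devices:
\begin{itemize}
\item[(i)] A nilpotent factor cancels the contribution of all degrees but one. It also forces the resultant to be $\pm1$.
\item[(ii)] Modulo $X^K-X-1$, the graded parts of four simple multiplications are exactly the instructions of a counter machine.
\end{itemize}
The truncated operator becomes a direct sum of pieces of a configuration graph. As in the classical reductions to the determinant~\cite{Val79,Tod91,GKP13}, acceptance is then detected by closing a cycle in this graph.

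We do not improve the known bounds for the resultant itself. In particular, we do not settle whether its zero test is in the polynomial hierarchy in positive characteristic.

\section{Box Monomials and Macaulay's Determinant}\label{sec:box}

In this section and the next, $\KK$ is any field. Let $S=\KK[x_1,\dots,x_n]$, and let $f$ be a square system in which $f_i$ is attached to $x_i$. A \emph{box monomial} is a monomial whose exponent in each $x_i$ is less than $d_i$. We denote by $T$ the span of the box monomials. For a set $W$ of variables, $f|W$ is the system of the forms attached to $W$, with the other variables set to zero.

\begin{definition}
The system $f$ is \emph{boxed in degree $s$} if $S_s=T_s+(f)_s$, and \emph{boxed} if this holds for all $s$. It is \emph{hereditarily boxed} if $f|W$ is boxed for every $W$.
\end{definition}

If $\Res(f)\neq0$, the forms are a regular sequence and $\dim (S/(f))_s=\dim T_s$. In that case
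\begin{equation}\label{eq:obstruction}
f\text{ is boxed in degree }s\iff T_s\cap(f)=0 .
\end{equation}
Conditions of this kind are governed by Chardin's subresultants~\cite{Cha95,DJ05}. Their link with the extraneous factor goes back to Macaulay. We prove the two directions that we need.

\begin{lemma}\label{lem:nonzero}
If $f$ is hereditarily boxed, then $D(f)\ne0$ in every aligned ordering.
\end{lemma}

\begin{proof}
The hypothesis is invariant under aligned reordering, so we consider the given order. Let $I_k=(f_1,\dots,f_k)$, and let $\Sigma_k$ be the span of the monomials whose exponent in $x_i$ is less than $d_i$ for all $i\le k$. Since $f|\{x_1,\dots,x_k\}$ is boxed,
\[ S=\Sigma_k+I_k+(x_{k+1},\dots,x_n). \]
We have $x_j\Sigma_k\subseteq\Sigma_k$ for $j>k$, so induction on the degree gives $S=\Sigma_k+I_k$. It follows that $I_k=I_{k-1}+Sf_k=I_{k-1}+\Sigma_{k-1}f_k$, and hence $I_n=\sum_k\Sigma_{k-1}f_k$.

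The degree-$t$ part of the last sum is the row space of Macaulay's matrix. There is no box monomial of degree $t$, so $(I_n)_t=S_t$ and the matrix is invertible.
\qed\end{proof}

\begin{lemma}\label{lem:zero}
Let $\bar f=f|\{x_1,\dots,x_{n-1}\}$. If $\bar f$ is not boxed in some degree $s\le\sum_{i<n}(d_i-1)$, then $D(f)=E(f)=0$.
\end{lemma}

\begin{proof}
Every row of the minor $E$ comes from a form $f_i$ with $i<n$. Row $m$ therefore involves only monomials whose exponent in $x_n$ is at least that of $m$, and the matrix of $E$ is block triangular with respect to this exponent.

Consider the exponent $j=t-s\ge d_n$. Its diagonal block is indexed by the monomials $x_n^jm$, where $m$ is a non-box monomial of degree $s$ in $x_1,\dots,x_{n-1}$. Its rows are the non-box parts of the elements $(m/x_i^{d_i})\bar f_i$ of $(\bar f)$. If this block were invertible, $\bar f$ would be boxed in degree $s$. Thus $E(f)=0$, and $D(f)=0$ by~\eqref{eq:macaulay}.
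\qed\end{proof}

\section{From Counters to Polynomials}\label{sec:sim}

A \emph{counter system} has finitely many counters, and counter $i$ takes values $e_i\in\{0,\dots,K_i-1\}$, where $K_i\ge2$. A \emph{configuration} is a tuple $e$ of values. There are four instructions on a counter of size $K_i$. Each has a displacement $\delta$, and we attach to it a polynomial $\pi$.
\begin{center}
\begin{tabular}{l@{\qquad}l@{\qquad}c@{\qquad}l}
instruction & enabled when & $\delta$ & $\pi(X)$\\\hline
add $\nu$ \ ($0<\nu<K_i$) & $e_i+\nu<K_i$ & $\nu$ & $X^\nu$\\
subtract $1$ & $e_i\ge1$ & $-1$ & $X^{K_i-1}-1$\\
test for zero & $e_i=0$ & $0$ & $1-X^{K_i-1}$\\
test for nonzero & $e_i\ge1$ & $0$ & $X^{K_i-1}$
\end{tabular}
\end{center}

\begin{lemma}\label{lem:instr}
Suppose that $e$ and $e+\delta$ lie in $\{0,\dots,K_i-1\}$. The coefficient of $X^{e+\delta}$ in $\pi X^e \bmod (X^{K_i}-X-1)$ is $1$ if the instruction is enabled at $e$, and $0$ otherwise.
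\end{lemma}

\begin{proof}
This is clear for additions. For the other instructions, observe that $X^{K_i-1}X^e$ reduces to $X^e+X^{e-1}$ if $e\ge1$, and equals $X^{K_i-1}$ if $e=0$.
\qed\end{proof}

A \emph{rule} $\rho$ assigns an instruction to each counter in a set called its \emph{support}, and carries a weight $c_\rho\in\KK$. It is enabled when all its instructions are. It then sends $e$ to $e+\delta_\rho$, where $\delta_{\rho,i}=0$ outside the support. This defines a weighted directed graph on the configurations, and we denote its adjacency operator by $A$. A \emph{window} is a set $B$ of configurations which is a product of intervals, and $A_B$ is the operator of the subgraph induced on $B$.

On counters of size $2$, which we call \emph{bits}, one rule can require any given values and replace them by any given values.

We assume that each counter has a colour $\chi(i)\in\{0,\dots,\kappa-1\}$, and that the counters in the support of a rule have distinct colours. Let $K=\max_iK_i$, and fix an integer $d>(4K)^\kappa$.

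\subsection{The construction}

The variables are $h$, $u$, and a pair $x_i,y_i$ for each counter. The variable $x_i$ stores the counter, and $y_i$ compensates for its changes of degree. Put
\[ w_i=(4K)^{\chi(i)},\qquad X_i=x_i^{w_i},\qquad Y_i=y_i^{w_i}. \]
To $x_i$, $y_i$ and $u$ we attach the monic polynomials
\begin{equation}\label{eq:relations}
X_i^{K_i}-X_i-1,\qquad Y_i^{2K_i}-1,\qquad u(u-1)^2 .
\end{equation}
Let $\pi_{\rho,i}$ be the polynomial of the instruction of $\rho$ on counter $i$, and define
\begin{equation}\label{eq:g}
G=\sum_\rho c_\rho\prod_{i\in\operatorname{supp}\rho}\pi_{\rho,i}(X_i)\,Y_i^{(-\delta_{\rho,i})\bmod 2K_i},
\qquad g=1-(u-u^2)\,G .
\end{equation}
The degree of $G$ is less than $3K\sum_{j<\kappa}(4K)^j<(4K)^\kappa$, so $\deg g\le d$.

The system $f$ consists of the polynomials~\eqref{eq:relations}, homogenized with $h$, and of the degree-$d$ homogenization of $g$, which is attached to $h$. The system $f'$ is obtained from $f$ by multiplying each form by the power of its own variable that brings its degree to $d$. Finally, $F$ is the union of three copies of $f'$ in disjoint variables.

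\begin{proposition}\label{prop:sim}
The system $F$ has the following properties.
\begin{itemize}
\item[(a)] $\Res(F)\ne0$.
\item[(b)] If no operator $A_B$ has eigenvalue $1$, then $F$ is hereditarily boxed, and $D(F)\neq0$ in every aligned ordering.
\item[(c)] If $A$ has eigenvalue $1$, then $F$ is not boxed, and $D(F)=E(F)=0$ in every ordering.
\end{itemize}
\end{proposition}

\subsection{Proof of the simulation}

Fix a set $W$ of variables containing $h$ and $u$, and set the other variables to zero. Let $C'$ be the polynomial algebra in the $x_i$ and $y_i$ that belong to $W$, modulo their relations~\eqref{eq:relations}. Let $C=C'[u]/(u(u-1)^2)$. The box monomials form bases of these algebras, and all degrees below refer to these bases.

We write $\Theta_s$ for the projection of $C'$ onto the span of its basis monomials of degree exactly $s$. We write $G_s$ for the operator $c\mapsto\Theta_s(Gc)$ on this span.

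\begin{lemma}\label{lem:sphere}
Each $G_s$ is a direct sum of operators $A_B$. If $W$ contains all the variables, then $A$ is a direct summand of some $G_s$.
\end{lemma}

\begin{proof}
Suppose first that $W$ contains all the variables. A basis monomial of $C'$ can be written uniquely as
\[ \prod_i X_i^{e_i}Y_i^{z_i}\,x_i^{\alpha_i}y_i^{\beta_i},\qquad
0\le e_i<K_i,\quad 0\le z_i<2K_i,\quad 0\le\alpha_i,\beta_i<w_i. \]
Multiply it by the term of a rule $\rho$ in~\eqref{eq:g} and reduce. The remainders $\alpha_i,\beta_i$ do not change, and neither do the factors outside the support. For $i$ in the support, $z_i$ becomes $z_i-\delta_{\rho,i}+2K_ij_i$ for some $j_i\in\{-1,0,1\}$. The exponent $e_i$ becomes any $e_i'$, with the coefficient of $X^{e_i'}$ in the reduction of $\pi_{\rho,i}X^{e_i}$. The degree changes by
\[ \sum_{i\in\operatorname{supp}\rho} w_i\varepsilon_i,\qquad
\varepsilon_i=(e_i'-e_i-\delta_{\rho,i})+2K_ij_i . \]
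The term in parentheses has absolute value at most $2K_i-2$, so $|\varepsilon_i|<4K$. The $w_i$ in the sum are distinct powers of $4K$. Hence the degree is preserved iff all $\varepsilon_i$ vanish, that is, iff $j_i=0$ and $e_i'=e_i+\delta_{\rho,i}$ for all $i$.

By Lemma~\ref{lem:instr}, the rule thus contributes to $G_s$ exactly when it is enabled at $e$ and $z-\delta_\rho$ is in range. It then sends $(e,z)$ to $(e+\delta_\rho,z-\delta_\rho)$ with coefficient $c_\rho$. So $G_s$ preserves the remainders and the sums $\sigma_i=e_i+z_i$. For fixed values of these invariants, it acts as $A_B$ for the window
\[ B=\{e:\ 0\le\sigma_i-e_i<2K_i\text{ for all }i\}. \]
The choice $\sigma_i=K_i-1$ gives $A$ itself.

Now let $W$ be general. If $x_i\notin W$, then $\pi_{\rho,i}(X_i)$ is replaced by its constant term. This is the coefficient used above when $e_i=e_i'=0$, so the computation applies with $\{0\}$ as the $i$-th interval of $B$. If $y_i\notin W$, the terms with $\delta_{\rho,i}\ne0$ vanish and the other terms do not involve $y_i$. The computation then applies with a single point as the $i$-th interval.
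\qed\end{proof}

\begin{lemma}\label{lem:truncate}
If no $G_s$ has eigenvalue $1$, then $f|W$ is boxed. If some $G_s$ has eigenvalue $1$, then the ideal of $f|W$ contains a nonzero linear combination of box monomials.
\end{lemma}

\begin{proof}
Let $C_{\le r}$ be the span of the basis monomials of $C$ of degree at most $r$, and let $\Pi_r$ be the projection of $C$ onto it. Modulo the forms attached to $W\setminus\{h\}$, which are monic, $\KK[W]$ is a free $\KK[h]$-module on the basis monomials of $C$. In particular $f|W$ is boxed in degrees less than $d$.

In degree $r+d$, setting $h=1$ identifies this module with $C_{\le r+d}$. The multiples of the form attached to $h$ become $gC_{\le r}$. The box monomials, whose exponent in $h$ is less than $d$, become the basis monomials of $C_{\le r+d}$ of degree greater than $r$. Therefore $f|W$ is boxed in degree $r+d$ iff the operator $c\mapsto\Pi_r(gc)$ on $C_{\le r}$ is onto.

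Put $a=u-u^2$. This operator is $I-N$, where $N(c)=\Pi_r(aGc)$. In $C$ we have $au=a$ and $a^2=0$. The first relation gives $N=\psi\varphi$, where
\[ \varphi:C_{\le r}\to C'\ \text{ substitutes } u=1,\qquad
\psi:C'\to C_{\le r},\quad \psi(c)=\Pi_r(aGc). \]
For a basis monomial $m$ of $C'$ we have
\[
\Pi_r(am)=\begin{cases} mu-mu^2&\text{if }\deg m\le r-2,\\ mu&\text{if }\deg m=r-1,\\ 0&\text{if }\deg m\ge r.\end{cases}
\]
Applying $\varphi$ gives $m$ in the second case and $0$ in the others. Thus $\varphi\psi(c)=\Theta_{r-1}(Gc)$. The operators $\psi\varphi$ and $\varphi\psi$ have the same nonzero eigenvalues, so $I-N$ is singular iff $G_{r-1}$ has eigenvalue $1$. This proves the first claim.

For the second, let $c\ne0$ be in the kernel of $I-N$. Since $a^2=0$, the element $g=1-aG$ is a unit of $C$, and $gc\ne0$. As $\Pi_r(gc)=0$, the homogenization of $gc$ in degree $r+d$ is the required combination.
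\qed\end{proof}

\begin{proof}[of Proposition~\ref{prop:sim}]
(a) Consider a common root of $f'$. If $h=0$, each form not attached to $h$ reduces to a power of its variable, so the root is zero. If $h\neq0$ we may assume $h=1$. Then $u\in\{0,1\}$, so $g=1$, a contradiction. Hence neither $f'$ nor $F$ has a nonzero root.

(b) If $W$ contains $h$ and $u$, then $f|W$ is boxed by Lemmas~\ref{lem:sphere} and~\ref{lem:truncate}. If $h\notin W$, the forms of $f|W$ are pure powers of their variables. If $h\in W$ and $u\notin W$, the form attached to $h$ is $h^d$ and the others are monic. In both cases $f|W$ is boxed. So $f$ is hereditarily boxed, and so is $f'$ by Lemma~\ref{lem:pad} (in the Appendix). The property passes to unions of systems in disjoint variables, and Lemma~\ref{lem:nonzero} applies to $F$.

(c) By Lemmas~\ref{lem:sphere}, \ref{lem:truncate} and~\ref{lem:pad}, the ideal $(f')$ contains a nonzero combination of box monomials of some degree $s$. By~\eqref{eq:obstruction}, $f'$ is not boxed in degree $s$. If $F$ has $n$ variables, then $s\le(n/3)(d-1)\le(n-1)(d-1)$.

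Take any ordering of $F$. All degrees are equal, so the box monomials do not depend on the ordering. Let $\bar F$ be obtained by deleting the last form and setting the last variable to zero. One of the three copies of $f'$ contains neither that form nor that variable. If $F$ or $\bar F$ were boxed in degree $s$, setting all variables outside this copy to zero would show that $f'$ is boxed in degree $s$. So neither is, and Lemma~\ref{lem:zero} gives $D(F)=E(F)=0$.
\qed\end{proof}

By a cycle we mean a simple directed cycle, and its weight is the product of the weights of its edges. If no two cycles are disjoint, the expansion of the determinant gives
\begin{equation}\label{eq:cycles}
\det(I-A)=1-\sum_{\text{cycles }\gamma}\operatorname{weight}(\gamma).
\end{equation}

\begin{corollary}\label{cor:gap}
Suppose that all weights are $1$, so that $F$ has integer coefficients. Then $\Res(F)=\pm1$. If the configuration graph has no cycle, then $D(F),E(F)\in\{1,-1\}$ in every aligned ordering. If it has exactly one cycle, then $D(F)=E(F)=0$ in every ordering.
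\end{corollary}

\begin{proof}
Without cycles every $A_B$ is nilpotent. With exactly one cycle, $\det(I-A)=0$ by~\eqref{eq:cycles}. Apply Proposition~\ref{prop:sim} over $\QQ$ and over every $\FF_p$, together with~\eqref{eq:macaulay}. An integer that is nonzero modulo every prime is $\pm1$.
\qed\end{proof}

\section{Macaulay's Determinant is $\PSPACE$-complete in Arbitrary Characteristic}\label{sec:pspace}

Fix a deterministic one-tape Turing machine $\mathcal M$ that decides a $\PSPACE$-complete language in linear space and always halts. We denote by $\ell$ the number of cells it uses on the input at hand. By Corollary~\ref{cor:gap}, it is enough to build a counter system with exactly one cycle if $\mathcal M$ accepts, and none otherwise. The graph contains all configurations, so we must also exclude cycles that no run of $\mathcal M$ would reach. We give two constructions.

\subsection{A bounded number of variables}

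\begin{theorem}\label{thm:sparse}
There are constants $n$ and $b$ such that the following problem is $\PSPACE$-complete, for $\KK=\QQ$ and for every $\KK=\FF_p$:
\begin{itemize}
\item[-] INPUT: a system $F$ of $n$ integer forms in $n$ variables, each with at most $b$ terms, with coefficients bounded by $b$ and exponents in binary.
\item[-] QUESTION: is $D(F)=0$ in $\KK$?
\end{itemize}
The same holds for $E(F)$, and the hard instances satisfy the conclusions of Corollary~\ref{cor:gap}.
\end{theorem}

\begin{proof}
We use Minsky's simulation of $\mathcal M$ by a fixed deterministic program with three counters~\cite{Min67}. Two counters hold the parts of the tape on either side of the head as integers, and the third is used to multiply and divide by the base. The program starts with an integer $\nu\ge1$ encoding the input in its first counter, and zero in the others. Its instructions either add $1$, or branch on zero and otherwise subtract $1$. Its counter values and its running time are less than some $K=2^{O(\ell)}$.

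Our system has these three counters and a \emph{clock}, all of size $K$. It also has a constant number of bits holding a control state, which every rule reads and rewrites. Each counter gets its own colour. The rules are as follows.
\begin{enumerate}
\item Each instruction of the program gives one or two rules, which also add $1$ to the clock.
\item The accepting state is the first of four \emph{cleaning} states, one for each counter of size $K$. In a cleaning state, one rule subtracts $1$ from that counter and keeps the state. Another tests the counter for zero and moves to the next state.
\item After the fourth cleaning state comes a last state. Its only rule adds $\nu$ to the first counter and returns to the initial state.
\end{enumerate}
At most one rule is enabled in any configuration.

A cycle cannot stay among the states of the program, where the clock increases. It cannot stay in one cleaning state either, where a counter decreases. So it passes through the four cleaning states and then through the last rule, after which it is in the starting configuration. From there it follows the run of the program, and it can return only if that run accepts. Conversely, an accepting run closes a cycle. There is thus exactly one cycle if $\mathcal M$ accepts, and none otherwise.

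The numbers of counters, colours and rules are constant. Hence $F$ has a constant number of variables and terms, and bounded coefficients. Its degree $d=(4K)^\kappa+1$ has $O(\ell)$ bits.
\qed\end{proof}

\subsection{Bounded degree}\label{sec:dense}

To bound the degree we may only use bits, and each rule may only touch a bounded number of them.

\begin{theorem}\label{thm:dense}
There is a constant $d_0$ such that the following problem is $\PSPACE$-complete for every fixed $d\ge d_0$, for $\KK=\QQ$ and for every $\KK=\FF_p$:
\begin{itemize}
\item[-] INPUT: a square system $F$ of integer forms of degree $d$, in dense representation.
\item[-] QUESTION: is $D(F)=0$ in $\KK$?
\end{itemize}
The same holds for $E(F)$, and the hard instances satisfy the conclusions of Corollary~\ref{cor:gap}.
\end{theorem}

\begin{proof}
Write the configurations of $\mathcal M$ as words $a_1\cdots a_\ell$ over a fixed alphabet $\Gamma$. One step replaces each $a_i$ by $\tau(a_{i-1},a_i,a_{i+1})$, for a fixed map $\tau:\Gamma^3\to\Gamma$, where $a_0=a_{\ell+1}=\#$. We may assume that halting configurations are fixed by $\tau$. We may also assume that a symbol $\top$ appears in position $\ell$ exactly when the machine has accepted. The machine halts in fewer than $|\Gamma|^\ell$ steps.

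Our system consists of cells $0,\dots,\ell+1$. Cell $i$ holds a symbol $a_i$, a digit $k_i\in\{0,\dots,|\Gamma|-1\}$, and possibly a \emph{token}. A token is in one of the states $\mathsf R_0$, $\mathsf R_1$, $\mathsf L_z$ (for $z\in\Gamma$) or $\mathsf Z$. In the two end cells, all rules require and keep the symbol $\#$ and the digit $0$. Each rule moves a token to an adjacent cell that has none.
\begin{enumerate}
\item For $0\le i<\ell$, a token $\mathsf R_c$ moves from $i$ to $i+1$. It adds $c$ to $k_{i+1}$ modulo $|\Gamma|$ and becomes $\mathsf R_{c'}$, where $c'$ is the carry.
\item A token $\mathsf R_0$ moves from $\ell$ to $\ell+1$ and becomes $\mathsf L_\#$. A token $\mathsf R_1$ makes this move only if $a_\ell=\top$, and it becomes $\mathsf Z$.
\item A token $\mathsf L_z$ moves from $i$ to $i-1$ and becomes $\mathsf L_{a_i}$. If $i\le\ell$, the symbol $a_i$ is then replaced by $\tau(a_{i-1},a_i,z)$.
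\item A token $\mathsf Z$ moves from $i$ to $i-1$. If $i\le\ell$, the symbol $a_i$ is replaced by the $i$-th symbol of the initial configuration of $\mathcal M$.
\end{enumerate}
As an exception, a token that enters cell $0$ always becomes $\mathsf R_1$.

Encode each cell by $\kappa/2$ bits, for a constant $\kappa$, with a separate field for the symbol, the digit and the token. No rule touches a cell whose bits are not a valid code. A rule reads and rewrites $\kappa$ consecutive bits, so we colour the bits by their position modulo $\kappa$. Here $K=2$, and we can take $d_0=8^\kappa+1$. There are $O(\ell)$ bits and rules, so $F$ can be written down in polynomial time.

Consider a cycle. Tokens are neither created nor destroyed, and they keep their left-to-right order. So some token moves and comes back to its place. It can only change direction in the end cells, so it visits both of them. Since tokens cannot cross, it is the only token, and all cells are valid.

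The cycle is therefore a sequence of round trips from cell $0$. Each trip adds $1$ modulo $|\Gamma|^\ell$ to the number with digits $k_1,\dots,k_\ell$. Without overflow, it also performs one step of $\mathcal M$. Some trip of the cycle must overflow. After it, all digits are zero and the symbols spell the initial configuration. From there the walk is forced: it simulates $|\Gamma|^\ell-1$ steps, and it passes the next overflow iff $\mathcal M$ has accepted. So there is exactly one cycle if $\mathcal M$ accepts, and none otherwise.
\qed\end{proof}

The same reductions, with Proposition~\ref{prop:sim}(b) and~(c), give the following.

\begin{corollary}
In any characteristic, it is $\PSPACE$-hard to decide whether the box monomials form a basis of $S/(F)$, even for square systems of bounded degree with resultant $\pm1$.
\end{corollary}

\section{Arithmetic Circuits in Characteristic~$0$}\label{sec:vpspace}

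We recall the class $\VPSPACE$ of~\cite{KP09}. Consider the families of integer polynomials that have polynomially many variables, degrees and coefficient lengths bounded by an exponential, and coefficients whose signs and bits are computable in $\PSPACE/\mathsf{poly}$. The families of $\VPSPACE$ over $\KK$ are obtained from these by substituting elements of $\KK$ for some variables. Let $D_{n,d}$ be Macaulay's determinant of $n$ forms of degree $d$ with indeterminate coefficients. For fixed $d$, the family $(D_{n,d})_n$ is in $\VPSPACE$~\cite[Proposition~2]{KP09}.

\begin{theorem}\label{thm:vpspace}
There is a constant $d_1$ such that for every $d\ge d_1$ and every field $\KK$ of characteristic zero, $(D_{n,d})_n$ has arithmetic circuits of polynomial size over $\KK$ iff every family in $\VPSPACE$ does.
\end{theorem}

\begin{proof}
It suffices to obtain small circuits for an integer family as above. Let $H(v_1,\dots,v_k)\ne0$ be a member of this family. We adapt the construction of Section~\ref{sec:dense}.

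The new machine receives an exponent vector $\alpha$ and an index $j\ge0$, written in binary in designated cells. It computes the bit of weight $2^j$ in the absolute value of the coefficient of $v^\alpha$, and rejects if this bit is $0$. Otherwise it enters a special state \emph{minus} once if the coefficient is negative, and a special state \emph{two} exactly $j$ times. For each $i\le k$ it enters a special state \emph{var} exactly $\alpha_i$ times with its head on cell $i$. It then fills its tape with one symbol, and afterwards with a second symbol whose binary code is the complement of the first. Finally it accepts, in a configuration that does not depend on $(\alpha,j)$.

All this takes polynomial space. We use a universal machine and put the program for the coefficients and its advice in the initial configuration. Then $\kappa$ does not depend on the family, and we take $d_1=8^\kappa+1$.

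In each designated cell, rule~4 now comes in two versions, which write $0$ and $1$. Rule~3 at cell $i$ gets weight $-1$, $2$ or $v_i$ when $a_i$ carries the state \emph{minus}, \emph{two} or \emph{var}, respectively. The rules that create $\mathsf Z$ get a new indeterminate $\lambda$ as weight. All other weights are $1$. We also give complementary codes to ``no token'' and $\mathsf Z$.

As before, a cycle has one token, and it contains an overflow that follows a complete accepting run. All cycles thus pass through the same configuration, in which $\mathsf Z$ is in cell $\ell+1$, the digits are zero and the machine has accepted. They correspond bijectively to the accepted pairs $(\alpha,j)$. The cycle of such a pair has weight $\pm\lambda2^jv^\alpha$, with the sign of the coefficient of $v^\alpha$. By~\eqref{eq:cycles}, $\det(I-A)=1-\lambda H$.

The set of values that a given bit takes along a cycle is the same for all cycles. Indeed, in cells $1,\dots,\ell$ the digits take all their values, and the two other fields take two complementary codes. The end cells go through the same contents on every cycle. A window therefore contains all the cycles or none of them, and $\det(I-A_B)\in\{1,\,1-\lambda H\}$ for every $B$.

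Let $\Delta(v,\lambda)=D(F)$. By Proposition~\ref{prop:sim}, applied to each specialization of $(v,\lambda)$ in the algebraic closure of $\KK$, the polynomials $\Delta$ and $1-\lambda H$ have the same zeros. The latter is irreducible, since it is linear in $\lambda$ with constant term $1$. Hence $\Delta=c\,(1-\lambda H)^M$ for some constant $c\neq0$ and some integer $M\ge1$, and
\[ H=-\frac1{cM}\,\frac{\partial\Delta}{\partial\lambda}(v,0). \]
The coefficients of $F$ are affine functions of $(v,\lambda)$, and the number $n$ of its variables is polynomially bounded. A circuit of polynomial size for $D_{n,d}$ thus gives one for $\Delta$. Differentiation with respect to $\lambda$ multiplies its size by a constant.
\qed\end{proof}

\section{Final remarks}

Canny's generalized characteristic polynomial~\cite{Can90} is the quotient of the characteristic polynomials of the matrices of $D$ and $E$. By Theorem~\ref{thm:dense}, the constant term of the numerator and that of the denominator are each $\PSPACE$-hard to compute. An algorithm that evaluates them separately therefore cannot match the bound of~\cite{AGS26} unless $\CH=\PSPACE$, however well it uses their structure. In characteristic zero the gap is wider: under the generalized Riemann hypothesis, a polynomial-time many-one reduction from $\Mac(\QQ)$ to the vanishing of the resultant would give $\PSPACE=\AM$.

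Our constants are large. We do not know whether Theorem~\ref{thm:dense} holds for quadratic forms, or whether Theorem~\ref{thm:sparse} holds for three ternary forms. For two binary forms, $D$ is the resultant. The proof of Theorem~\ref{thm:vpspace} divides by $M$, and we leave its analogue in positive characteristic open.

Finally, the hardness shown here lies entirely in the extraneous factor. The complexity of testing the resultant for zero over $\FF_p$ is still only known to lie between $\NP$ and $\CH$.

\appendix
\section{Appendix}

The next lemma allows us to equalize the degrees in the proof of Proposition~\ref{prop:sim}, one form at a time.

\begin{lemma}\label{lem:pad}
Let $f'$ be obtained from a square system $f$ by multiplying $f_k$ by $x_k^j$. Let $T$ and $T'$ be the spans of the box monomials of $f$ and $f'$.
\begin{itemize}
\item[(i)] If $T\cap(f)\ne0$, then $T'\cap(f')\neq0$.
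\item[(ii)] If $f$ is hereditarily boxed, then so is $f'$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $x_k^jT\subseteq T'$ and $x_k^j(f)\subseteq(f')$, which gives (i).

For (ii), the systems $f|W$ and $f'|W$ coincide when $x_k\notin W$. When $x_k\in W$ we may rename $f|W$ as $f$, so it is enough to show that $f'$ is boxed. Since $f$ is boxed, the two inclusions above give $x_k^jS\subseteq T'+(f')$.

Let $\bar T$ be the span of the box monomials that do not involve $x_k$. The restriction of $f$ to the other variables is boxed, so $S=\bar T+(f_l:l\ne k)+x_kS$. For $0\le i<j$ we have $x_k^i\bar T\subseteq T'$, and therefore
\[ x_k^iS\subseteq T'+(f')+x_k^{i+1}S . \]
Descending induction on $i$ gives $S=T'+(f')$.
\qed\end{proof}

\end{document}
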